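\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\phi}{\varphi}
\newcommand{\ag}{\textsc{ag}}
\newcommand{\gr}{\textsc{gr}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\N}{\mathfrak{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\lra}{\leftrightarrow}
\newcommand{\RD}{\textbf{RD}}
\newcommand{\RCD}{\textbf{RCD}}
\newcommand{\RCDp}{\textbf{RCD}$^{+}$}
\newcommand{\RRC}{RR$_C$}
\newcommand{\RRCp}{RR$_C^{+}$}

\title{Completeness for Resolution by Sharing Bits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{resolution} formula $R_G\phi$ says that $\phi$ holds once the
members of $G$ have pooled their information. The main theorem of {\AA}gotnes
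and W\'ang's \emph{Resolving Distributed Knowledge} states that a system
\RCD\ is sound and complete for resolution together with common and
distributed knowledge. We show that the theorem needs a correction: as
printed, \RCD\ is complete exactly when there are at most two agents. The
premise of its induction rule refers to the relations before resolution, and
it should refer to those after. For the corrected system we give a short
completeness proof that covers the whole language and any finite number of
agents. The truth value of each relevant formula $D_G\theta$ is split into
bits, one for each member of $G$, and an agent sees only her own bits. This
gives a finite epistemic model in one step, with no pseudo models, unraveling
or bisimulations.
\end{abstract}

\section{Introduction}

\emph{Distributed knowledge} is interpreted by intersecting the
indistinguishability relations of a group, and \emph{common knowledge} by
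taking the transitive closure of their union. {\AA}gotnes and W\'ang
\cite{AW16,AW17} added \emph{resolution}, the update that gives every member
of a group the intersection as her own relation. Common knowledge after
resolution thus involves closures of unions of intersections. The main result
of \cite{AW16} is a completeness theorem for a system \RCD\ with all three
kinds of operators.

The usual obstacle to such a theorem is that the canonical relation of a group
need not be the intersection of those of its members. In \cite{AW16} this is
handled by building a canonical \emph{pseudo model}, unraveling and folding it
as in \cite{WA13}, and showing that two kinds of bisimulation survive
resolution. Later work has shortened or rearranged this route. W\'ang and
{\AA}gotnes \cite{WA20} build a tree of canonical paths directly, for
languages without updates. Baltag and Smets \cite{BS20} reduce updates that
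generalize resolution to a richer static language, whose completeness they
prove by pseudo models and unraveling. Balbiani and van Ditmarsch \cite{BD24}
and Balbiani \cite{B25}, for related languages, convert pseudo models to
proper ones by copying states.

In this paper the obstacle is removed when the model is defined. A state
consists of a finite description of a world, together with some bits held by
the agents. For each relevant formula $D_G\theta$, every member of $G$ holds
one bit, and the sum of these bits modulo $2$ is the truth value of
$D_G\theta$. The whole group can recover that value. Any set of agents missing
a member of $G$ learns nothing from these bits, since the missing member's bit
can be flipped. One short lemma records these two observations, and the truth
lemma follows.

We want to be clear about what is proved. \emph{The completeness theorem of
\cite{AW16} is false as printed when there are three or more agents.} For
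instance, the system fails to prove that resolutions by disjoint groups
commute. We therefore prove two results.
\begin{itemize}
\item The system \RCDp, which differs from \RCD\ only in the premise of one
  rule, is sound and complete for the same language and semantics, for every
  finite set of agents (Theorem~\ref{thm:main}).
\item \RCD\ itself is complete if and only if there are at most two agents
  (Theorem~\ref{thm:printed}).
\end{itemize}
The first proof does not depend on the second, and neither uses an earlier
completeness theorem. Throughout, \RCD\ means the system printed in
\cite{AW16}. We have not been able to compare its rule with that of the
journal version \cite{AW17}.

Several ingredients are borrowed. The function $\delta$ below, and the idea of
stating the truth lemma under a prefix of resolution operators, come from
\cite{AW16}. Using a disjunction of reachable atoms as an induction invariant
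is the method of Kozen and Parikh \cite{KP81}, applied to common knowledge in
\cite{HM92}. Splitting a bit into summands is the folklore secret sharing
scheme. The closest precedent for our model is the copying method
\cite{GP90,BD24,B25}. As we recall it, its S5 version pairs the states of a
pseudo model with tables that are compared by sums in a Boolean ring, so the
use of parity to control intersections should be credited to that work. What
we add is to share the truth values of formulas directly. There is then no
intermediate model, and no preservation theorem to prove.

Section~\ref{sec:background} fixes the language and the system \RCD, and
Section~\ref{sec:iterated} deals with sequences of resolutions. The two
theorems are proved in Section~\ref{sec:ax} and discussed in
Section~\ref{sec:discussion}.

\section{Background}
\label{sec:background}

Fix a countable non-empty set of propositional variables and a finite
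non-empty set $\ag$ of agents. A \emph{group} is a non-empty subset of $\ag$,
and $\gr$ is the set of groups.

\begin{definition}[Language]
With $p$ a variable, $i\in\ag$ and $G\in\gr$, formulas are given by
\[
\phi ::= p \mid \neg\phi \mid \phi\wedge\phi \mid K_i\phi \mid D_G\phi
\mid C_G\phi \mid R_G\phi .
\]
The other Boolean connectives are abbreviations, and $E_G\phi$ is
$\bigwedge_{i\in G}K_i\phi$.
\end{definition}

A \emph{model} $\M=(S,\sim,V)$ has a non-empty set of states $S$, an
equivalence relation $\sim_i$ on $S$ for each agent, and a valuation $V$. Put
${\sim_G}=\bigcap_{i\in G}{\sim_i}$. A \emph{$G$-path} is a finite sequence of
states in which each step belongs to $\sim_i$ for some $i\in G$; paths with no
steps are allowed. The model $\M|_G$ is obtained from $\M$ by replacing
$\sim_i$ with $\sim_G$ for each $i\in G$. The modal truth clauses are:
\[
\begin{array}{lcl}
\M,s\models K_i\phi &\text{iff}& \M,t\models\phi \text{ whenever } s\sim_i t,\\
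\M,s\models D_G\phi &\text{iff}& \M,t\models\phi \text{ whenever } s\sim_G t,\\
\M,s\models C_G\phi &\text{iff}& \M,t\models\phi
   \text{ whenever a $G$-path leads from $s$ to $t$},\\
\M,s\models R_G\phi &\text{iff}& \M|_G,s\models\phi .
\end{array}
\]
A formula is \emph{valid} if it is true at all states of all models.

We use $\sigma,\tau$ for finite sequences of groups and $\epsilon$ for the
empty one. For $\sigma=G_1\cdots G_n$ we write $R_\sigma$ for
$R_{G_1}\cdots R_{G_n}$ and $\M|_\sigma$ for $\M|_{G_1}\cdots|_{G_n}$. Thus
$\M,s\models R_\sigma\phi$ iff $\M|_\sigma,s\models\phi$.

The system \RCD\ is shown in Figure~\ref{fig:rcd}. For $\sigma=\epsilon$ the
rule \RRC\ follows from (\textbf{CK}), so it does not matter whether this case
is included. The system \RD, for the language without $C_G$, omits
(\textbf{CK}) and \RRC.

\begin{figure}[htbp]
\centering
\fbox{\begin{tabular}{lll}
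(\textbf{S5}) & & tautologies, modus ponens, and for each $K_i$\\
 & & the axioms K, T, 4, 5 and necessitation\\[1ex]
(\textbf{DK}) & K$_D$ & $D_G(\phi\to\psi)\to(D_G\phi\to D_G\psi)$\\
 & T$_D$ & $D_G\phi\to\phi$\\
 & 5$_D$ & $\neg D_G\phi\to D_G\neg D_G\phi$\\
 & D1 & $K_i\phi\lra D_{\{i\}}\phi$\\
 & D2 & $D_G\phi\to D_H\phi$, if $G\subseteq H$\\[1ex]
(\textbf{CK}) & K$_C$ & $C_G(\phi\to\psi)\to(C_G\phi\to C_G\psi)$\\
 & T$_C$ & $C_G\phi\to\phi$\\
 & C1 & $C_G\phi\to E_GC_G\phi$\\
 & C2 & $C_G(\phi\to E_G\phi)\to(\phi\to C_G\phi)$\\
 & N$_C$ & from $\phi$ infer $C_G\phi$\\[1ex]
(\textbf{RR}) & RA & $R_Gp\lra p$\\
 & RC & $R_G(\phi\wedge\psi)\lra(R_G\phi\wedge R_G\psi)$\\
 & RN & $R_G\neg\phi\lra\neg R_G\phi$\\
 & RD1 & $R_GD_H\phi\lra D_{G\cup H}R_G\phi$, if $G\cap H\neq\emptyset$\\
 & RD2 & $R_GD_H\phi\lra D_HR_G\phi$, if $G\cap H=\emptyset$\\[1ex]
(N$_R$) & & from $\phi$ infer $R_G\phi$\\[1ex]
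(\RRC) & & from $\phi\to(E_H\phi\wedge R_\sigma\psi)$ infer
   $\phi\to R_\sigma C_H\psi$
\end{tabular}}
\caption{The axiomatization \RCD\ of \cite{AW16}.}
\label{fig:rcd}
\end{figure}

Necessitation for $D_G$ follows from that for $K_i$ by D1 and D2. So each
$D_G$ is an S5 modality, and in particular $\vdash D_G\phi\to D_GD_G\phi$.

\section{Iterated Resolution}
\label{sec:iterated}

After any sequence of resolutions, the relation of a group is the original
relation of a possibly larger group.

\begin{definition}[$\delta$ function]
Let $\delta(H,\epsilon)=H$ and
\[
\delta(H,\sigma G)=
\begin{cases}
\delta(G\cup H,\sigma) & \text{if } G\cap H\neq\emptyset,\\
\delta(H,\sigma) & \text{otherwise.}
\end{cases}
\]
We write $\delta(i,\sigma)$ for $\delta(\{i\},\sigma)$. Note that
$H\subseteq\delta(H,\sigma)$.
\end{definition}

\begin{proposition}\label{prop:red}
The following hold, where the derivations use neither $(\mathbf{CK})$ nor
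\RRC.
\begin{enumerate}
\item The relation of the group $H$ in $\M|_\sigma$ is the relation
  $\sim_{\delta(H,\sigma)}$ of $\M$.
\item $\vdash R_\sigma p\lra p$, and $R_\sigma$ provably commutes with the
  Boolean connectives. If $\vdash\phi\to\psi$ then
  $\vdash R_\sigma\phi\to R_\sigma\psi$.
\item $\vdash R_\sigma D_H\phi\lra D_{\delta(H,\sigma)}R_\sigma\phi$ and
  $\vdash R_\sigma K_i\phi\lra D_{\delta(i,\sigma)}R_\sigma\phi$.
\end{enumerate}
\end{proposition}

\begin{proof}
Each clause is an induction on the length of $\sigma$. For (1), the relation
of $H$ in $\M|_G$ is $\sim_{G\cup H}$ if $G$ meets $H$, and $\sim_H$ if not.
For (2), RC and RN make $R_G$ commute with the Boolean connectives, so by
N$_R$ it preserves provable implications. Now iterate, using RA for variables.
For (3), apply $R_\sigma$ to RD1 or RD2 by (2), and use the induction
hypothesis. The claim about $K_i$ then follows by D1 and (2).
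\end{proof}

\section{Axiomatizations}
\label{sec:ax}

We first treat the corrected system and then return to the printed one.

\subsection{Resolution, Distributed and Common Knowledge}
\label{sec:main}

Let $E^\sigma_H\phi$ abbreviate $\bigwedge_{i\in H}D_{\delta(i,\sigma)}\phi$.
The system \RCDp\ is \RCD\ with \RRC\ replaced by
\begin{center}
(\RRCp)\qquad from $\phi\to(E^\sigma_H\phi\wedge R_\sigma\psi)$ infer
$\phi\to R_\sigma C_H\psi$.
\end{center}
The invariant $\phi$ now has to be preserved only along links that survive the
resolutions. D1 and D2 give $\vdash E_H\phi\to E^\sigma_H\phi$, so \RCDp\
extends \RCD. In this subsection, provability and consistency refer to \RCDp.

\subsubsection{Soundness}

\begin{lemma}[Soundness]\label{lem:sound}
Every theorem of \RCDp\ is valid.
\end{lemma}

\begin{proof}
The parts (\textbf{S5}), (\textbf{DK}) and (\textbf{CK}) are standard. The
axioms (\textbf{RR}) follow from the truth clauses and
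Proposition~\ref{prop:red}(1), and N$_R$ is sound because $\M|_G$ is a model.
Suppose that the premise of \RRCp\ is valid and $\M,s\models\phi$. Each step
of an $H$-path of $\M|_\sigma$ lies in $\sim_{\delta(i,\sigma)}$ for some
$i\in H$. Hence $\phi$, and with it $R_\sigma\psi$, is true in $\M$ all along
any such path from $s$. This gives $\M|_\sigma,s\models C_H\psi$.
\end{proof}

\subsubsection{Completeness}

Fix a consistent formula $\alpha$. An \emph{occurrence} is a pair
$(\sigma,\psi)$, where $\psi$ is the subformula at some position in $\alpha$
and $\sigma$ lists the groups of the resolution operators above that position,
outermost first. Let
\[
\Phi=\{R_\sigma\psi \mid (\sigma,\psi)\text{ is an occurrence}\},\qquad
\Phi^+=\Phi\cup\{D_G\theta\mid G\in\gr,\ \theta\in\Phi\}.
\]
Both sets are finite, and $\alpha\in\Phi$.

An \emph{atom} is a consistent conjunction formed by choosing either $\chi$ or
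$\neg\chi$ for each $\chi\in\Phi^+$, in a fixed order. By propositional logic,
the disjunction of all atoms is provable. For an atom $A$ and any formula
$\chi$, we write $A\vdash\chi$ for $\vdash A\to\chi$. If $\chi\in\Phi^+$, then
exactly one of $A\vdash\chi$ and $A\vdash\neg\chi$ holds.

\begin{definition}[Canonical model]
A \emph{sharing} of an atom $A$ is a family $f=(f_i)_{i\in\ag}$, where $f_i$
assigns a bit $f_i(G,\theta)\in\{0,1\}$ to each group $G\ni i$ and each
$\theta\in\Phi$, such that for all $G\in\gr$ and $\theta\in\Phi$,
\begin{equation}\label{eq:parity}
\sum_{i\in G}f_i(G,\theta)\ \text{ is odd}
\quad\text{iff}\quad A\vdash D_G\theta. \tag{$*$}
\end{equation}
The states of the model $\M^c$ are the pairs $(A,f)$ of an atom and a sharing
of it. We put
\[
(A,f)\sim_i(B,g)\ \text{ iff }\ f_i=g_i,
\qquad V(p)=\{(A,f)\mid A\vdash p\}.
\]
For a state $w=(A,f)$, we write $w\vdash\chi$ for $A\vdash\chi$.
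\end{definition}

Every atom has a sharing, because groups are non-empty and the conditions
\eqref{eq:parity} for different pairs $(G,\theta)$ involve different bits. The
relations $\sim_i$ are equivalence relations, so $\M^c$ is a finite model in
the ordinary sense. In particular, $\sim_G$ below is their intersection.

\begin{lemma}[Sharing]\label{lem:share}
Let $w$ be a state and $G$ a group.
\begin{enumerate}
\item If $\theta\in\Phi$, $w\vdash D_G\theta$ and $w\sim_G v$, then
  $v\vdash\theta$.
\item If $\chi$ is any formula such that $v\vdash\chi$ whenever $w\sim_G v$,
  then $w\vdash D_G\chi$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The members of $G$ hold the same bits at $w$ and $v$. So
$v\vdash D_G\theta$ by \eqref{eq:parity}, and $v\vdash\theta$ by T$_D$.

(2) Let $w=(A,f)$. Let $\kappa$ be the conjunction of the choices that $A$
makes for the formulas $D_H\theta$ with $H\subseteq G$ and $\theta\in\Phi$.
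Introspection for $D_H$ and D2 give $\vdash\kappa\to D_G\kappa$. Since
$A\vdash\kappa$, it suffices to show $\vdash\kappa\to\chi$.

Every atom proves $\kappa$ or $\neg\kappa$, so we need only show $B\vdash\chi$
for each atom $B$ with $B\vdash\kappa$. For such a $B$, the family $f$ already
satisfies \eqref{eq:parity} at all pairs $(H,\theta)$ with $H\subseteq G$. At
each pair $(H,\theta)$ where \eqref{eq:parity} fails for $B$, we can therefore
pick one $j\in H\setminus G$ and flip $f_j(H,\theta)$. The result is a sharing
$g$ of $B$ with $g_i=f_i$ for all $i\in G$. Then $w\sim_G(B,g)$, so
$B\vdash\chi$.
\end{proof}

\begin{lemma}[Truth]\label{lem:truth}
For every occurrence $(\sigma,\psi)$ and every state $w$,
\[
\M^c|_\sigma,w\models\psi\quad\text{iff}\quad w\vdash R_\sigma\psi .
\]
\end{lemma}

\begin{proof}
We use induction on $\psi$, for all $\sigma$ at once.
\begin{itemize}
\item \emph{Variables and Boolean connectives.} Use
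  Proposition~\ref{prop:red}(2) and the fact that atoms are consistent and
  decide every formula of $\Phi$.

\item \emph{The case $R_G\chi$.} This is the induction hypothesis for
  $(\sigma G,\chi)$, since $R_\sigma R_G\chi$ is the formula
  $R_{\sigma G}\chi$.

\item \emph{The case $D_H\chi$.} Let $G=\delta(H,\sigma)$. By
  Proposition~\ref{prop:red}(1) and the induction hypothesis,
  $\M^c|_\sigma,w\models D_H\chi$ iff $v\vdash R_\sigma\chi$ whenever
  $w\sim_G v$. As $R_\sigma\chi\in\Phi$, Lemma~\ref{lem:share} makes this
  equivalent to $w\vdash D_GR_\sigma\chi$. By Proposition~\ref{prop:red}(3),
  that is equivalent to $w\vdash R_\sigma D_H\chi$. The case $K_i\chi$ is the
  same, with $H=\{i\}$.

\item \emph{The case $C_H\chi$.} Put $\gamma=R_\sigma C_H\chi\in\Phi$. Let $X$
  be the set of states reachable from $w$ by steps in the relations
  $\sim_{\delta(i,\sigma)}$, $i\in H$, including $w$ itself. By
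  Proposition~\ref{prop:red}(1) and the induction hypothesis, we must show
  that $w\vdash\gamma$ iff $v\vdash R_\sigma\chi$ for all $v\in X$.

  Suppose $w\vdash\gamma$. From C1, T$_C$ and Proposition~\ref{prop:red}(2,3)
  we get $\vdash\gamma\to(E^\sigma_H\gamma\wedge R_\sigma\chi)$. So
  Lemma~\ref{lem:share}(1) carries $\gamma$ along every step, and each
  $v\in X$ has $v\vdash\gamma$ and $v\vdash R_\sigma\chi$.

  Conversely, suppose $v\vdash R_\sigma\chi$ for all $v\in X$. Let $\lambda$
  be the disjunction of the atoms of the states in $X$. Then $v\vdash\lambda$
  for all $v\in X$. Since $X$ is closed under $\sim_{\delta(i,\sigma)}$ for
  $i\in H$, Lemma~\ref{lem:share}(2) gives $v\vdash E^\sigma_H\lambda$ for all
  $v\in X$. Thus $\vdash\lambda\to(E^\sigma_H\lambda\wedge R_\sigma\chi)$.
  Now \RRCp\ gives $\vdash\lambda\to\gamma$, and so $w\vdash\gamma$.\qedhere
\end{itemize}
\end{proof}

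\begin{theorem}[Soundness and completeness]\label{thm:main}
For every finite non-empty set of agents, a formula is valid if and only if it
is provable in \RCDp.
\end{theorem}

\begin{proof}
One direction is Lemma~\ref{lem:sound}. For the other, we show that the
consistent formula $\alpha$ is satisfiable. Since $\alpha\in\Phi$, some atom
$A$ has $A\vdash\alpha$. Take a sharing $f$ of $A$. Lemma~\ref{lem:truth} for
the occurrence $(\epsilon,\alpha)$ gives $\M^c,(A,f)\models\alpha$.
\end{proof}

Only the last case of Lemma~\ref{lem:truth} uses (\textbf{CK}) or \RRCp.
Leaving it out gives a proof that \RD\ is complete, which is the other
completeness theorem of \cite{AW16}.

\subsection{The Original Induction Rule}
\label{sec:printed}

The argument in \cite{AW16} has a gap at the step where we used \RRCp. The
step occurs in the appendix of that paper, in the right-to-left half of the
characterization of $R_\sigma C_H\phi$ by resolved paths. A set
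$\mathcal S_0$ that is closed under the \emph{resolved} relations is treated
there as closed under the \emph{original} relations $\sim_i$, $i\in H$. The
next theorem shows that no other argument can close the gap in general.

\begin{theorem}\label{thm:printed}
\RCD\ is sound. It is complete if and only if $|\ag|\le2$.
\end{theorem}

Soundness follows from Lemma~\ref{lem:sound}. For $|\ag|\le 2$ we derive
\RRCp\ in \RCD\ in the appendix, so that Theorem~\ref{thm:main} applies. It
remains to prove the following.

\begin{proposition}\label{prop:incomplete}
Let $1,2,3$ be distinct agents, $P=\{1,2\}$ and $Q=\ag\setminus P$. The formula
\[
\beta\ =\ R_PR_QC_{\{1,3\}}p\ \to\ R_QR_PC_{\{1,3\}}p
\]
is valid but is not provable in \RCD.
\end{proposition}

\begin{proof}
The groups $P$ and $Q$ are disjoint, so $\M|_{PQ}=\M|_{QP}$ for every $\M$.
Hence $\beta$ is valid. We give a non-standard interpretation under which all
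theorems of \RCD\ hold and $\beta$ does not.

\paragraph{The model.}
Let $\N$ have the integers as states, with every variable true exactly on
$\Z\setminus\{0\}$. Its relations have the following classes, for $k\in\Z$:
\[
\begin{array}{ll}
\sim_1: & \{2k,2k+1\};\\
\sim_2: & \{1\},\ \{0,2,3\},\ \text{and } \{2k,2k+1\} \text{ for } k\neq0,1;\\
\sim_j\ (j\in Q): & \{2k-1,2k\}.
\end{array}
\]
Then $\sim_P$ has the classes $\{0\}$, $\{1\}$ and $\{2k,2k+1\}$ for $k\ne0$.
So the connected components of ${\sim_P}\cup{\sim_Q}$ are the half-lines
$L=\{x\mid x\le0\}$ and $U=\{x\mid x\ge1\}$. Each of $\sim_1$ and $\sim_2$ has
a link between $L$ and $U$. If a group $G$ meets both $P$ and $Q$, then
$\sim_G$ is the identity.

Let $e^\sigma_H$ be the equivalence relation of being joined by an $H$-path in
$\N|_\sigma$. Resolution only removes links, so
$e^{\sigma\tau}_H\subseteq e^\sigma_H$. We also have:
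\begin{enumerate}
\item[(i)] \emph{If $e^\sigma_H$ has an infinite class, then each of $L$ and
  $U$ lies within one of its classes, and $e^\epsilon_H=\Z\times\Z$.}
\end{enumerate}
Indeed, the components of ${\sim_1}\cup{\sim_2}$ are finite, and so are those
of $\sim_Q$. An infinite class therefore requires agents $i,j\in H$ with
$\delta(i,\sigma)\subseteq P$ and $\delta(j,\sigma)\subseteq Q$. Then
$e^\sigma_H$ contains ${\sim_P}\cup{\sim_Q}$. Moreover $i\in P$ and $j\in Q$,
so ${\sim_i}\cup{\sim_j}$ connects all of $\Z$.

\paragraph{The interpretation.}
Call $(\sigma,H)$ \emph{exceptional} if the first group of $\sigma$ is $Q$ and
$e^\sigma_H$ has an infinite class. Put $c^\sigma_H=\Z\times\Z$ for
exceptional pairs and $c^\sigma_H=e^\sigma_H$ for all others. Define
$\sigma,x\Vdash\phi$ by recursion on $\phi$. Variables, Boolean connectives,
$K_i$ and $D_H$ have their usual clauses in $\N|_\sigma$, with $\sigma$ held
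fixed, and
\[
\begin{array}{lcl}
\sigma,x\Vdash R_G\phi &\text{iff}& \sigma G,x\Vdash\phi,\\
\sigma,x\Vdash C_H\phi &\text{iff}& \sigma,y\Vdash\phi
  \text{ whenever } (x,y)\in c^\sigma_H .
\end{array}
\]
We need two facts about this interpretation.
\begin{enumerate}
\item[(ii)] $c^{\sigma\tau}_H\subseteq c^\sigma_H$.
\item[(iii)] \emph{If $\sigma$ begins with $Q$, then
  $\{x\mid\sigma,x\Vdash\phi\}$ is finite or cofinite, for every $\phi$.}
\end{enumerate}
For (ii), if $(\sigma\tau,H)$ is not exceptional, then
$c^{\sigma\tau}_H=e^{\sigma\tau}_H\subseteq e^\sigma_H\subseteq c^\sigma_H$.
If it is exceptional, then $e^\sigma_H$ has an infinite class, and $\sigma$ is
empty or begins with $Q$. In the first case $c^\sigma_H=\Z\times\Z$ by (i),
and in the second by definition.

For (iii), use induction on $\phi$, for all such $\sigma$ at once. Variables
define a cofinite set, and the Boolean cases are clear. For $R_G$, the
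sequence $\sigma G$ again begins with $Q$. Each remaining operator is the box
of an equivalence relation that is universal or has only finite classes. Such
a box maps finite or cofinite sets to finite or cofinite sets.

\paragraph{The axioms and rules.}
Say that $\phi$ \emph{holds everywhere} if $\sigma,x\Vdash\phi$ for all
$\sigma$ and $x$. Modus ponens and all the necessitation rules, including
N$_R$, preserve this property. The axioms of (\textbf{S5}), (\textbf{DK}) and
(\textbf{RR}) hold everywhere for the usual reasons, since their operators use
the relations of the models $\N|_\sigma$. So do K$_C$, T$_C$ and C1, since
$c^\sigma_H$ is an equivalence relation containing $e^\sigma_H$.

For C2, the usual induction along paths works unless $(\sigma,H)$ is
exceptional. Suppose that it is exceptional and that
$\sigma,x\Vdash C_H(\phi\to E_H\phi)$. Then $\{y\mid\sigma,y\Vdash\phi\}$ is
closed under $e^\sigma_H$. By (i) this set is $\emptyset$, $L$, $U$ or $\Z$,
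and (iii) excludes $L$ and $U$. Hence $\sigma,x\Vdash\phi\to C_H\phi$.

For \RRC, suppose that $\phi\to(E_H\phi\wedge R_\tau\psi)$ holds everywhere.
By N$_C$ and C2, so does $\phi\to C_H\phi$. Let $\sigma,x\Vdash\phi$ and
$(x,y)\in c^{\sigma\tau}_H$. By (ii) we have $(x,y)\in c^\sigma_H$, so
$\sigma,y\Vdash\phi$, and hence $\sigma\tau,y\Vdash\psi$. This shows that
$\sigma,x\Vdash R_\tau C_H\psi$. Thus every theorem of \RCD\ holds everywhere.

Finally, let $H=\{1,3\}$. Both $e^{PQ}_H$ and $e^{QP}_H$ have the classes $L$
and $U$. The pair $(PQ,H)$ is not exceptional and $p$ is true throughout $U$,
so $PQ,1\Vdash C_Hp$. The pair $(QP,H)$ is exceptional and $p$ is false at
$0$, so $QP,1\nVdash C_Hp$. Therefore $\epsilon,1\nVdash\beta$.
\end{proof}

\section{Discussion}
\label{sec:discussion}

The proof of Theorem~\ref{thm:main} uses one model and two lemmas about it. It
has no pseudo semantics and no notion of bisimulation, and the nine closure
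conditions of \cite{AW16} are replaced by the occurrences in $\alpha$. It
needs no extension of the language, in contrast to \cite{BS20}, and no
analysis of paths in a tree, in contrast to \cite{WA20}. Resolution costs
almost nothing, because Lemma~\ref{lem:share} treats all groups at once and
resolution only changes which group's relation an agent uses.

The construction also gives a finite model directly. A state is determined by
its bits and by its choices on $\Phi$. With $n$ agents there are
$\sum_{G\in\gr}|G|=n2^{n-1}$ bits for each formula of $\Phi$, and $|\Phi|$ is
at most the length $|\alpha|$. So a satisfiable $\alpha$ has a model with at
most $2^{|\alpha|(1+n2^{n-1})}$ states, and validity is decidable.

The correction can be made with an axiom in place of a rule. Every $H$-path of
$\M|_\sigma$ is an $H$-path of $\M$, so the proof of Lemma~\ref{lem:sound}
shows that
\[
C_H\bigl(\phi\to(E^\sigma_H\phi\wedge R_\sigma\psi)\bigr)\to
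(\phi\to R_\sigma C_H\psi)
\]
is valid. Together with N$_C$, this schema yields \RRCp. Adding it to \RCD\
therefore gives a complete system as well.

\appendix
\section{A Remaining Proof}

\paragraph{Proof of Theorem~\ref{thm:printed} for at most two agents.}
Here $\vdash$ is provability in \RCD. Assume
$\vdash\phi\to(E^\sigma_H\phi\wedge R_\sigma\psi)$. We show that
$\vdash\phi\to R_\sigma C_H\psi$.

If all groups in $\sigma$ are singletons, then $\delta(i,\sigma)=\{i\}$ for
every $i$. By D1 the assumption is then the premise of \RRC, and we are done.

Otherwise $\ag$ has two members and occurs in $\sigma$, so
$\delta(G,\sigma)=\ag$ for every group $G$. Write $D$ for $D_{\ag}$ and put
$\chi=D\psi$. Proposition~\ref{prop:red}(3) gives
\[
\vdash R_\sigma\chi\lra DR_\sigma\psi
\qquad\text{and}\qquad
\vdash R_\sigma K_i\chi\lra DDR_\sigma\psi\quad(i\in H).
\]
By positive introspection for $D$ and Proposition~\ref{prop:red}(2), it
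follows that $\vdash R_\sigma(\chi\to E_H\chi)$. Applying \RRC\ with $\top$ as
the invariant, we get $\vdash R_\sigma C_H(\chi\to E_H\chi)$. Applying
$R_\sigma$ to C2 then yields $\vdash R_\sigma\chi\to R_\sigma C_H\chi$. Also
$\vdash C_H\chi\to C_H\psi$ by T$_D$, N$_C$ and K$_C$. Hence
\[
\vdash DR_\sigma\psi\to R_\sigma C_H\psi .
\]
The assumption gives $\vdash\phi\to D\phi$ and $\vdash\phi\to R_\sigma\psi$,
and so $\vdash\phi\to DR_\sigma\psi$. Therefore
$\vdash\phi\to R_\sigma C_H\psi$.\hfill$\square$

\end{document}
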